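# Fast turns and the complete range of the curvature spectrum in multiple-field inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar perturbations of inflation with any number of fields on a curved field manifold are studied at linear order, without a slow-roll assumption. For a large and rapidly varying turn rate the curvature correlator is reduced, with a controlled error, to that of one field with an explicit sound speed, which can exceed unity. The spectra obtained in this way are shown to approximate those of every multiple-field model with the same expansion history. This leads to a complete characterization: a positive function $P(k)$ on a band is a limit of curvature spectra if and only if $\int dk/P\le 2\pi^3\int z^2d\eta$, with $z=a|\dot{\boldsymbol\phi}|/H$. Two fields suffice. The frozen late-time spectrum on a band is not restricted at all, even for a prescribed entropy mass. An example violates the consistency inequality $r\le-8n_t$ by an arbitrary factor over an arbitrarily wide band.

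## 1 Introduction

Inflation explains the structure in the universe as amplified vacuum fluctuations [1]. High-energy theories usually supply many scalar fields, with a curved field metric. Their trajectory can turn, and a turn couples the curvature perturbation to the entropy perturbations. One then wants to know both how to compute the spectrum and which spectra such models can produce.

Van Tent and Groot Nibbelink [2], building on [3], computed the correlator of the gravitational potential for any number of fields to first order in slow roll. The second order is given in [4]. Large but slowly varying turn rates can be treated by integrating out heavy entropy fields, which reduces the sound speed [5]. The most recent results are exact solutions for two fields with a constant turn rate and entropy mass, in the de Sitter limit [6] and for power-law inflation [7]. Reference [7] also solves a pulse-shaped turn at one special mass.

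The slow-roll and constant-turn formulae all enhance the spectrum, in line with the consistency inequality $r\le-8n_t$ [3, 8]. McAllister, Renaux-Petel and Xu [9] found numerically that bending near horizon crossing can instead lower it, and asked whether the inequality can be violated. The inverse problem has been studied for a single field [10], where changing the spectrum requires changing the expansion history. To our knowledge, the set of multiple-field spectra on a given history has not been determined.

In this paper we first compute the correlator for any number of fields when the turn rate is large and oscillates rapidly. This regime is outside all the treatments above. We then show that it is exhaustive: every multiple-field spectrum, however it is produced, is a limit of spectra of this type. This gives the exact range of the correlator and answers the question of [9].

The tools are classical: averaging [11], the spectral theory of Schrödinger operators [12], and the synthesis of ladder networks, or equivalently of Stieltjes strings [13]. As in [2–7], we work in linear perturbation theory.

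## 2 Background

We take a flat Robertson–Walker metric and set $8\pi G=1$. Dots and primes denote derivatives with respect to comoving time $t$ and conformal time $\eta$. There are $d$ real fields $\boldsymbol\phi$ with field metric $\mathbf G$ and potential $V$, so that

$$
3H^2=\tfrac12|\dot{\boldsymbol\phi}|^2+V,\qquad 
\tilde\epsilon\equiv-\frac{\dot H}{H^2}=\frac{|\dot{\boldsymbol\phi}|^2}{2H^2},\qquad 
\mathcal D_t\dot{\boldsymbol\phi}+3H\dot{\boldsymbol\phi}+\mathbf G^{-1}\boldsymbol\nabla^TV=0 .
\tag{1}
$$

Let $\mathbf e_1=\dot{\boldsymbol\phi}/|\dot{\boldsymbol\phi}|$. We complete it with orthonormal vectors $\mathbf n_i$ that are transported without rotating among themselves. The turn vector $\Omega$ and the entropy mass matrix $M$ are defined by

$$
\mathcal D_t\mathbf e_1=\Omega_i\mathbf n_i,\qquad 
\mathcal D_t\mathbf n_i=-\Omega_i\mathbf e_1,\qquad 
M_{ij}=\mathbf n_i\cdot\tilde{\mathbf M}^2\mathbf n_j+3\Omega_i\Omega_j .
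\tag{2}
$$

Here $\tilde{\mathbf M}^2=\mathbf G^{-1}\boldsymbol\nabla^T\boldsymbol\nabla V-\mathbf R(\dot{\boldsymbol\phi},\dot{\boldsymbol\phi})$, with $\mathbf R$ the curvature tensor of the field manifold. The slow-roll function $\tilde\eta^\perp$ of [2] equals $|\Omega|/H$. Torsion of the trajectory appears as a changing direction of $\Omega$.

The functions $H(t)$, $\Omega(t)$ and $M(t)$ can be prescribed independently, provided they are smooth and $\tilde\epsilon>0$. To see this, define $\varphi(t)$ by $\dot\varphi=\sqrt{2\tilde\epsilon}\,H$ and regard all background quantities as functions of $\varphi$. With $d-1$ further coordinates $\psi$, take

$$
ds^2_{\mathbf G}=e^{-2\Omega\cdot\psi/\dot\varphi}d\varphi^2+d\psi^2,\qquad
V=(3-\tilde\epsilon)H^2-\dot\varphi\,\Omega\cdot\psi+\tfrac12\psi^T(M-2\Omega\Omega^T)\psi .
\tag{3}
$$

On $\psi=0$ we have $\Gamma^i_{\varphi\varphi}=\Omega_i/\dot\varphi$, so this line solves (1) with turn vector $\Omega$. The curvature contributes $-\Omega\Omega^T$ to the normal block of $\tilde{\mathbf M}^2$, so (2) returns $M$.

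From now on the expansion history is fixed, and with it the tensor spectrum. We define

$$
z=a\sqrt{2\tilde\epsilon},\qquad m(\eta)=\int_{-\infty}^{\eta}z^2\,d\eta' .
\tag{4}
$$

We assume that $z\to0$ and $z'/z\to0$ as $\eta\to-\infty$, and that $z^2$, $a^2$, $z''/z$ and $a''/a$ are integrable there. These conditions concern only the remote past. They hold, for example, if the history begins with power-law inflation.

## 3 Perturbations

### 3.1 The correlator

The vector $\mathbf q$ of Mukhanov–Sasaki variables obeys [2, 3]

$$
\mathcal D_\eta^2\mathbf q+(k^2-\mathbf U)\mathbf q=0 ,
\tag{5}
$$

with $\mathbf U$ real and symmetric. Two properties fix $\mathbf U$. Its normal block is $a''/a-a^2(M-3\Omega\Omega^T)$, and $\mathbf z\equiv z\mathbf e_1$ solves (5) at $k=0$. Inserting $\mathbf q=z\zeta\,\mathbf e_1+s_i\mathbf n_i$ and using (2) gives

$$
\zeta'=\frac{\Pi}{z^2}+\gamma\cdot s,\qquad 
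\Pi'=-k^2z^2\zeta,\qquad 
s''+(k^2+W)s=-\gamma\,\Pi ,
\tag{6}
$$

where $\gamma=2a\Omega/z$ and $W=a^2M-a''/a$. The first equation defines the momentum $\Pi$ of the curvature perturbation $\zeta$.

By a *model* we mean any smooth background with the given history for which $\mathbf U$ is integrable at $\eta=-\infty$. This includes the constant turns of [6, 7]. In a parallel-transported frame the vacuum is then given by the matrix solution $Q\sim e^{-ik\eta}/\sqrt{2k}$ of (5). The spectrum at a time $\eta_e$ is

$$
P(k)=\frac{k^3}{2\pi^2}\,\frac{\mathbf e_1\cdot\Sigma\,\mathbf e_1}{z^2}\bigg|_{\eta_e},\qquad \Sigma=QQ^\dagger .
\tag{7}
$$

If $\eta_e$ is the end of inflation and the later evolution is adiabatic, the super-horizon correlator of the gravitational potential considered in [2] is $|\delta_{\mathbf k}|^2=\frac9{25}P$.

Below, $B=[k_1,k_2]$ is an arbitrary band with $0<k_1<k_2<\infty$. All estimates are uniform on $B$.

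### 3.2 Fast turns

Consider a turn vector

$$
\Omega=\Lambda\sum_j\Omega^{(j)}(t)\,e^{i\omega_j\Lambda t},
\tag{8}
$$

where $\Lambda$ is a large parameter. The sum is finite and real, and the $\omega_j$ are distinct real numbers. The amplitudes $\Omega^{(j)}$ are smooth, of any size, and supported in a compact time interval $J$ before $\eta_e$. We treat two cases.

* **Fixed mass.** $M(t)$ is independent of $\Lambda$, and all $\omega_j\neq0$. In the formulae we put $\hat M=0$.
* **Heavy mass.** $M=\Lambda^2\hat M(t)$, with $\hat M$ positive definite and constant before $J$. No $\omega_j^2$ is an eigenvalue of $\hat M$ on $J$.

We first remove the large coupling $\gamma$ from (6). The forced response of the entropy fields is described by

$$
\chi=\frac{2}{\Lambda az}\sum_j(\hat M-\omega_j^2)^{-1}\Omega^{(j)}e^{i\omega_j\Lambda t},\qquad 
\Delta\equiv\gamma-\chi''-W\chi .
\tag{9}
$$

The terms of order $\Lambda$ cancel in $\Delta$. Hence $\Lambda\chi$, $\chi'$ and $\Delta$ are each a sum of the phases $e^{i\omega_j\Lambda t}$ with smooth $\Lambda$-independent coefficients, up to $O(1/\Lambda)$.

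Define new variables $\sigma$, $v$ and $\xi$ by

$$
s=\sigma-\chi\Pi,\qquad s'=v-\chi'\Pi,\qquad \zeta=\xi+w,\qquad w=\chi'\cdot\sigma-\chi\cdot v .
\tag{10}
$$

They agree with the old ones outside $J$. Substitution in (6) gives $w'=(\gamma-\Delta)\cdot\sigma+\chi\cdot(k^2s+\Pi\Delta)$ and the exact equations

$$
\begin{aligned}
\xi'&=(z^{-2}-\gamma\cdot\chi)\Pi+\Delta\cdot\sigma-\chi\cdot(k^2s+\Pi\Delta), &
\Pi'&=-k^2z^2(\xi+w),\\
\sigma'&=v+\chi\Pi', &
v'&=-W\sigma-k^2s-\Pi\Delta+\chi'\Pi' .
\end{aligned}
\tag{11}
$$

The non-oscillating part of $z^{-2}-\gamma\cdot\chi$ is $c/z^2$, where

$$
\boxed{\,c(t)=1-4\sum_j\Omega^{(j)\dagger}\big(\hat M-\omega_j^2\big)^{-1}\Omega^{(j)}\,}
\tag{12}
$$

We now show that the other terms in the first line of (11) average away.

*Boundedness.* For fixed mass, all coefficients in (11) are bounded uniformly in $\Lambda$, and the initial data do not depend on $\Lambda$. By Gronwall's inequality all four variables and their derivatives are $O(1)$ on $J$.

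For heavy mass, use

$$
\mathcal E=|\xi|^2+|\Pi|^2+\sigma^\dagger\hat M\sigma+\frac{|v|^2}{a^2\Lambda^2}.
$$

The two terms of order $\Lambda$ in $\mathcal E'$ cancel, so $\mathcal E'\le C\mathcal E$ on $J$ with $C$ independent of $\Lambda$. It remains to bound the initial value. Before $J$, an entropy eigenmode of mass $\mu$ obeys $s''+\varpi^2s=(a''/a)s$, where $\varpi^2=k^2+a^2\mu^2$ increases with time. Therefore

$$
\frac{d}{d\eta}\ln\Big(|s|^2+\frac{|s'|^2}{\varpi^2}\Big)\le\frac{|a''/a|}{k}.
$$

The right-hand side is integrable, and the bracket starts at $1/k$. Thus $\mathcal E=O(1)$ at the start of $J$, and hence throughout $J$. Again $\xi'$ and $\Pi'$ are $O(1)$.

*Oscillating terms.* The last term of $\xi'$ is $O(1/\Lambda)$. We claim that the integrals of the following terms over any subinterval of $J$ are also $O(1/\Lambda)$: the oscillating part of $(\gamma\cdot\chi)\Pi$, the term $\Delta\cdot\sigma$, and the term $z^2w$.

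For the first, integrate by parts and use $\Pi'=O(1)$. For fixed mass the same argument handles the other two, because $\omega_j\ne0$, $\sigma'=O(1)$ and $\chi\cdot v=O(1/\Lambda)$.

For heavy mass, the vector $Y=(\sigma,\,v/a\Lambda)$ satisfies

$$
Y'=a\Lambda AY+O(1),\qquad A=\begin{pmatrix}0&1\\-\hat M&0\end{pmatrix}.
$$

Up to $O(1/\Lambda)$, both terms are sums of expressions $e^{i\omega_j\Lambda t}\,l(t)Y$ with smooth row vectors $l$. The non-resonance condition makes $A+i\omega_j$ invertible, so

$$
e^{i\omega_j\Lambda t}\,lY=\frac{d}{d\eta}\Big[\frac{e^{i\omega_j\Lambda t}}{a\Lambda}\,l\,(A+i\omega_j)^{-1}Y\Big]+O(1/\Lambda).
$$

This proves the claim.

The pair $(\xi,\Pi)$ therefore satisfies the integral form of

$$
\zeta'=c\,\frac{\Pi}{z^2},\qquad \Pi'=-k^2z^2\zeta
\tag{13}
$$

up to $O(1/\Lambda)$. By Gronwall's inequality it stays within $O(1/\Lambda)$ of the solution of (13) with the same initial data. These data vanish for the $d-1$ vacuum modes that start in the entropy directions. We have found:

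> **Result 1.** For the turn (8), with any number of fields and on any history, $P=P_c+O(1/\Lambda)$ on $B$. Here $P_c$ is the vacuum spectrum of the single-field system (13), with $c$ given by (12).

For $c>0$, equation (13) describes a field with sound speed $c_s=\sqrt c$. If $c_s$ is switched on adiabatically and everything in (13) varies slowly, the standard leading-order solution [14] gives

$$
|\delta_{\mathbf k}|^2=\frac9{25}\,\frac{H^2}{8\pi^2\tilde\epsilon\,c_s},\qquad 
n-1=-2\tilde\epsilon-\frac{\dot{\tilde\epsilon}}{H\tilde\epsilon}-\frac{\dot c_s}{Hc_s},
\tag{14}
$$

evaluated at $c_sk=aH$.

The term with $\omega_j=0$ in (12) is the known reduction of the sound speed [5]. Components that oscillate faster than the entropy masses have the opposite sign and *suppress* the spectrum. The full equations (5) still propagate signals at the speed of light. The value $c_s>1$ describes only low frequencies, as in an inverted optical medium [15].

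Two special cases will be needed. For a turn in one normal direction,

$$
\begin{aligned}
&\text{any fixed }M: && \Omega=\Lambda\theta\cos\Lambda t, && c=1+2\theta^2,\\
&M=\Lambda^2: && \Omega=\Lambda(\alpha+\beta\cos2\Lambda t), && c=1-4\alpha^2+\tfrac23\beta^2 .
\end{aligned}
\tag{15}
$$

The second line produces *every* smooth $c(t)$ for which $c-1$ has compact support. Indeed, take a smooth cutoff $g$ equal to one on that support, and a constant $K>\max|c-1|$. Then set $\beta=g\sqrt{3K/2}$ and $\alpha=\frac12g\sqrt{K+1-c}$.

### 3.3 A bound for all models

We now return to an arbitrary model and put $I=m(\eta_e)$. In the parallel frame, let $L=-d^2/d\eta^2+\mathbf U$ on $(-\infty,\eta_e]$, with a Dirichlet condition at $\eta_e$. For integrable $\mathbf U$ this operator is self-adjoint. The solution $Q$ is analytic for $\operatorname{Im}k>0$, where it decays into the past, and is continuous up to real $k\neq0$ [12].

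For $k>0$ the Wronskian is $Q^\dagger Q'-Q'^\dagger Q=-i$. Hence $Q$ is invertible, and $X=Q'Q^{-1}$ satisfies

$$
X-X^\dagger=-i\,\Sigma^{-1}.
\tag{16}
$$

For non-real $k^2$, self-adjointness makes $Q(\eta_e)$ invertible, and we set $\mathbf u=Q(\eta)Q(\eta_e)^{-1}\mathbf z(\eta_e)$. The difference $\mathbf u-\mathbf z$ is square integrable, vanishes at $\eta_e$, and obeys $(L-k^2)(\mathbf u-\mathbf z)=k^2\mathbf z$. Green's identity gives

$$
k^2\langle\mathbf z,\mathbf u\rangle=(\mathbf z\cdot\mathbf z'-\mathbf z\cdot X\mathbf z)_{\eta_e}.
$$

There is no boundary term in the past, because $\mathbf u$ and $\mathbf u'$ decay while $\mathbf z$ and $\mathbf z'$ are bounded. Therefore

$$
f(k^2)\equiv\langle\mathbf z,(L-k^2)^{-1}\mathbf z\rangle
=-\frac{I}{k^2}+\frac{(\mathbf z\cdot\mathbf z'-\mathbf z\cdot X\mathbf z)_{\eta_e}}{k^4}.
\tag{17}
$$

By the spectral theorem, $\pi^{-1}\operatorname{Im}f(k^2+i0)$ is the density of the absolutely continuous part of a positive measure with total weight $\langle\mathbf z,\mathbf z\rangle=I$. From (16), the Cauchy–Schwarz inequality and (7),

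$$
\operatorname{Im}f=\frac{\mathbf z\cdot\Sigma^{-1}\mathbf z}{2k^4}\ \ge\ \frac{z^2}{2k^4\,\mathbf e_1\cdot\Sigma\,\mathbf e_1}=\frac1{4\pi^2kP}.
$$

Integrating over $k^2$, we find that every model obeys

$$
\int_0^\infty\frac{dk}{P(k)}\le2\pi^3I .
\tag{18}
$$

### 3.4 Constructing a prescribed spectrum

We show that (18) is the only restriction. With $m$ as time variable, (13) reads

$$
\frac{d\zeta}{dm}=\rho\,\Pi,\qquad \frac{d\Pi}{dm}=-k^2\zeta,\qquad \rho=\frac c{z^4},\qquad 0<m\le I .
\tag{19}
$$

By (15), the function $\rho$ is at our disposal. The history fixes only the available range of $m$. Where $\rho>0$ we write $Z=\rho^{-1/4}$, so that $Z=z$ when $c=1$.

Put $p=-ik$. We use three building blocks.

* A *kick* $\rho=\ell\,\delta(m-m_0)$ sends $\zeta\to\zeta+\ell\,\Pi$.
* A *pause* $\rho=0$ of duration $\tau$ sends $\Pi\to\Pi+p^2\tau\,\zeta$.
* A *de Sitter segment* has $Z=\hat m/b$, where $b>0$ is constant and $\hat m=m+\text{const}>0$.

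On a de Sitter segment, (19) has the solution

$$
(\zeta,\Pi)=\frac{e^{-pT}}{b\sqrt{2k^3}}\,\big(1+pT,\ p^2\hat m\big),\qquad T=\frac{b^2}{\hat m}.
\tag{20}
$$

**Polynomial approximation.** Let $P_*$ be positive and continuous on $B$, with $\int_Bdk/P_*<2\pi^3I$. Choose $k_2<k_3<k_4$. Extend $P_*$ to a positive continuous function on $[0,k_4]$, large enough outside $B$ to preserve the inequality. Approximate $\sqrt{P_*}$ there uniformly by a polynomial $S(k^2)$, and set

$$
R=S^2+(k/k_3)^{2j}.
$$

As $j\to\infty$, the second term tends to zero on $B$ and $\int_{k_4}^\infty dk/R\to0$. We thus obtain a nonconstant polynomial in $k^2$ that is positive for real $k$, is arbitrarily close to $P_*$ on $B$, and satisfies

$$
\int_0^\infty\frac{dk}R<2\pi^3I .
\tag{21}
$$

**Synthesis.** Factor $R=h(p)h(-p)/(4\pi^2b^2)$, where $h$ is a real polynomial with $h(0)=1$ and all zeros in $\operatorname{Re}p<0$. This defines $b$. There is a unique real polynomial $y$ with $\deg y<\deg h$ and

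$$
h(p)y(-p)-h(-p)y(p)=2b^2p .
\tag{22}
$$

Indeed, the left-hand side maps such $y$ linearly to the odd polynomials of degree below $2\deg h$. The two spaces have equal dimension, and the map is injective because $h(p)$ and $h(-p)$ are coprime.

For real $k$, equation (22) gives $\operatorname{Im}(y/h)=b^2k/|h|^2$. The function $y/h$ is analytic for $\operatorname{Im}k\geq0$ and decays at infinity. The Kramers–Kronig relation and (21) then give

$$
y(0)=\frac{2b^2}\pi\int_0^\infty\frac{dk}{|h|^2}=\frac1{2\pi^3}\int_0^\infty\frac{dk}R<I .
\tag{23}
$$

The function $py/h$ is bounded and analytic for $\operatorname{Re}p>0$, with real part $b^2k^2/|h|^2$ on the boundary. It is therefore *positive real*, meaning that it is real for real $p$ and has positive real part for $\operatorname{Re}p>0$.

We use the following classical facts about rational positive real functions [13]. The reciprocal of such a function is positive real. A pole at infinity is simple and has a positive coefficient. Subtracting this pole leaves a positive real function or zero.

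Now apply the Euclidean algorithm to the pair $(h,y)$.

* If $\deg h\ge\deg y+2$, remove the pole $\ell p$ of $h/(py)$. This replaces $h$ by $h-\ell p^2y$, with $\ell>0$.
* If $\deg y\ge\deg h$, remove the pole $\tau p$ of $py/h$. This replaces $y$ by $y-\tau h$, with $\tau>0$.

Each step lowers a degree and preserves both (22) and $h(0)=1$. By (22), neither polynomial can become zero. The algorithm therefore stops at $\deg h=\deg y+1$. The left-hand side of (22) then has degree $2\deg y+1$, which forces

$$
h=1+pT_e,\qquad y=\hat m_e,\qquad T_e\hat m_e=b^2 .
$$

Positivity of $py/h$ at small $p>0$ gives $\hat m_e>0$.

Up to the common factor in (20), identify $(h,p^2y)$ with $(\zeta,\Pi)$. The terminal pair is then the solution (20) at $\hat m=\hat m_e$, and the two operations undo a kick and a pause respectively. Read backwards, the algorithm gives a de Sitter segment followed by finitely many kicks and pauses. At their end,

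$$
\frac{k^3|\zeta|^2}{2\pi^2}=\frac{|h|^2}{4\pi^2b^2}=R
$$

exactly, with the original $h$. The total duration $\hat m_e+\sum\tau$ equals the original $y(0)$, which is less than $I$ by (23).

**Joining to the vacuum.** Keep $c=1$ until an early time $\eta_1$. Start the de Sitter segment there, at $\hat m=bz(\eta_1)$, so that $Z$ is continuous. As $\eta_1\to-\infty$ we have $z'/z\to0$ and $T\to\infty$ at the junction. Both the true vacuum mode and the mode (20) then satisfy

$$
\Big(Z\zeta,\ \frac{\Pi}{kZ}\Big)=\frac{\text{phase}}{\sqrt{2k}}\,(1,-i)+o(1).
\tag{24}
$$

The vacuum mode is consequently $A_+$ times (20) plus $A_-$ times its complex conjugate, with $|A_+|\to1$ and $A_-\to0$. The final value of (20) does not depend on $\eta_1$, so the final spectrum tends to $R$ on $B$.

Since $m(\eta_1)\to0$, the whole sequence fits into the range $m<I$. We fill the remainder with a pause, which leaves $\zeta$ unchanged.

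**Smoothing.** Replace each kick by a narrow bump of the same area. Then make a small change of $\rho$ in $L^1$ so that $c$ is smooth and equals one before $\eta_1$ and near $\eta_e$. Both operations change the transfer matrix of (19) arbitrarily little on $B$.

The resulting $c$ is realized by the second line of (15). By Result 1, the model (3) has a spectrum arbitrarily close to $P_*$ for large $\Lambda$. For $d>2$ we add decoupled fields. The boundary case $\int_Bdk/P_*=2\pi^3I$ follows by applying the construction to $(1+\delta)P_*$ and letting $\delta\to0$. Together with (18) this proves:

> **Result 2.** Fix an expansion history, a time $\eta_e$, a band $B$ and a number of fields $d\ge2$. A positive continuous function $P_*$ on $B$ is a uniform limit of curvature spectra of $d$-field models with this history if and only if
> $$\int_B\frac{dk}{P_*(k)}\le2\pi^3\int_{-\infty}^{\eta_e}z^2\,d\eta . \tag{25}$$
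> It suffices to use two fields, a constant and arbitrarily large entropy mass, and a turn of finite duration.

In particular, the spectrum of any model, with any number of fields, masses and torsions, is a limit of the spectra of Result 1.

### 3.5 The frozen spectrum

Suppose now that inflation continues to $\eta=0$, with $z\to\infty$, $m\to\infty$ and $\int^0m\,d\eta/z^2<\infty$. These are the conditions of ordinary attractor inflation, for which $m/z^2\sim|\eta|$. If $c=1$ after some time $\eta_3$, equation (13) gives

$$
|\zeta(\eta)-\zeta(\eta_3)|\le|\Pi(\eta_3)|\int_{\eta_3}^0\frac{d\eta'}{z^2}+k^2\sup_{[\eta_3,\eta]}|\zeta|\int_{\eta_3}^0\frac{m\,d\eta'}{z^2}.
\tag{26}
$$

Both integrals tend to zero as $\eta_3\to0$, so $\zeta$ freezes.

For the frozen spectrum we can repeat the construction with $c\ge1$ only, that is, with $Z\le z$. Given any positive continuous $P_*$ on $B$, choose $R$ and its kicks and pauses as before, without imposing (21). Pick a late time $\eta_2$ after which $z>\hat m_e/b$. For small $Z_1$, let $\eta_1$ be the last time at which $z=Z_1$. Then proceed as follows.

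1. Take $c=1$ before $\eta_1$.
2. Hold $Z=Z_1$ from $\eta_1$ to $\eta_2$.
3. Start the de Sitter segment at $\eta_2$, with $\hat m=bZ_1$.
4. Perform the kicks and pauses, using $c=1$ instead of $c=0$ in the pauses.
5. Keep $c=1$ afterwards.

By the choice of $\eta_1$ and $\eta_2$, we have $c\ge1$ throughout. During step 2 the vector in (24) undergoes a plane rotation, which multiplies $(1,-i)$ by a phase and does not enlarge the error. The joining argument therefore still applies as $Z_1\to0$.

The change made in step 4 alters $\rho$ by at most $\int_{\eta_2}^0d\eta/z^2$ in $L^1$. The effect of step 5 is bounded by (26). Both are arbitrarily small for late $\eta_2$, independently of $Z_1$. After smoothing we may write $c=1+2\theta^2$ with $\theta$ smooth and of compact support. The first line of (15) then gives:

> **Result 3.** Fix such a history and any smooth entropy mass matrix $M(t)$ with $a^2M$ integrable in the past. Every positive continuous function on $B$ is a uniform limit of frozen curvature spectra obtained by choosing only the turn rate, on a finite time interval.

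## 4 Example

Take power-law inflation, with constant $0<\tilde\epsilon<1$. Then $z\propto|\eta|^{-\nu}$ with $\nu=1/(1-\tilde\epsilon)$. A single field gives a frozen spectrum $P_0$ with $r=16\tilde\epsilon$, and the tensor index is $n_t=-2\tilde\epsilon/(1-\tilde\epsilon)$.

Add a second field with any fixed entropy mass, and let the direction of motion oscillate as $\Omega=\Lambda\theta(t)\cos\Lambda t$. Starting at $\eta_1$, raise the amplitude so that

$$
c_s=\sqrt{1+2\theta^2}=z^2/z^2(\eta_1),
$$

until $\theta$ reaches a value $\theta_0$. Then hold $\theta$ constant. The corners are smoothed, and the oscillation is switched off once the modes of interest have frozen.

During the rise $Z$ is constant, so there is no reflection. On the plateau, in terms of $\bar\eta=c_s\eta$, the system (13) is that of power-law inflation with $z^2$ multiplied by $c_s^{2\nu-1}$. Both junctions lie at least $|\eta_1|$ from the origin of their respective time variables, so they give relative corrections $O(1/k|\eta_1|)$. For $\Lambda\to\infty$ and $k|\eta_1|\gg1$ we obtain

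$$
\frac P{P_0}=(1+2\theta_0^2)^{-\frac{1+\tilde\epsilon}{2(1-\tilde\epsilon)}},\qquad
\frac r{-8n_t}=(1-\tilde\epsilon)\,(1+2\theta_0^2)^{\frac{1+\tilde\epsilon}{2(1-\tilde\epsilon)}} .
\tag{27}
$$

For small $\tilde\epsilon$, the amplitude $\theta_0=1$ gives $r\approx\sqrt3\,(-8n_t)$, and $\theta_0=2$ gives $r\approx3\,(-8n_t)$. The factor is unbounded, and it is the same over an arbitrarily wide band. That $c_s>1$ raises $r$ is known from models with higher powers of the kinetic term [14]. Here it arises in a two-derivative model, whose entropy mass may be positive at all times.

Result 2 shows how far the suppression can go at a finite time. In the de Sitter limit $z=b/|\eta|$, with $P_0=1/(4\pi^2b^2)$ and $I=b^2/|\eta_e|$. The single-field spectrum $P_0(1+k^2\eta_e^2)$ saturates (18), which checks the constant. By (25), a flat spectrum $P_0/F$ on $[k_1,k_2]$ can be approached if and only if

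$$
F\le\frac{\pi}{2(k_2-k_1)|\eta_e|}.
\tag{28}
$$

## 5 Conclusions

We have computed the curvature correlator of multiple-field inflation for large, rapidly varying turns. The result (12), (13) holds for any number of fields and any expansion history, with an error $O(1/\Lambda)$. In contrast to the slow-roll and constant-turn formulae, it allows suppression as well as enhancement.

This family of spectra is dense in the set of all multiple-field spectra, whose closure on a band is described by the single inequality (25). A third or further field adds nothing to that closure. For the frozen spectrum on a band even this inequality disappears, and the turn rate alone can produce any shape and amplitude while the tensor spectrum stays fixed. The relation $r\le-8n_t$ is therefore not a general property of linear multiple-field inflation.

Results 2 and 3 give approximation to any accuracy on a finite band, not exact equality. The models that achieve it are engineered, and their potentials vary on short field scales. Modes with $k/a$ of order $\Lambda$ lie outside the band and can be resonantly amplified. We have not estimated their backreaction or the non-Gaussianity. Such nonlinear requirements may restrict the spectrum further, but any further restriction has to come from assumptions beyond the linear theory used here.
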